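\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Exact density classification by two binary\\ cellular automata in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}. The one-dimensional traffic rule removes all jams from a periodic configuration exactly when its density is at most $1/2$. Followed by the majority rule, it solves the density classification problem. Whether deterministic binary rules can do the same in two or more dimensions has been open, and a negative answer was suggested. We show that they can. For every dimension and every rational threshold we construct a binary particle-conserving cellular automaton which drives a periodic configuration into a fixed subshift of finite type if and only if its density does not exceed the threshold. The time needed is polynomial in the volume of the period. A second binary automaton then produces the correct uniform configuration, on all tori and for all inputs. The same threshold governs the dynamics on the infinite lattice for ergodic initial measures.

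\bigskip\noindent{\bf Keywords}: cellular automaton, traffic rule, density classification, conservation law, subshift of finite type, rotor-router.

\bigskip\noindent{\bf AMS Subject Classification}: Primary 37B15; Secondary 68Q80, 37B51, 60K35.

\section{Introduction}

Let $X:=\{0,1\}^{\Z^d}$, where $x_u=1$ means that the site $u$ holds a particle. A {\em cellular automaton} (CA) is a map $X\to X$ which commutes with shifts and computes each new symbol from the old symbols within a bounded distance. A {\em subshift of finite type} is a subset of $X$ defined by forbidding finitely many finite patterns.

A configuration is {\em $N$-periodic} if it is invariant under a subgroup $\Lambda\subset\Z^d$ of index $N$. This covers all configurations on an $L_1\times\dots\times L_d$ torus, with $N=L_1\cdots L_d$. The {\em density} $\rho(x)$ is the fraction of ones in a period, and a CA is {\em conservative} if it preserves this density. For a shift invariant probability measure we put $\rho(\mu):=\mu(x_0=1)$.

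The basic example, for $d=1$, is the traffic rule (rule 184), which replaces every word $10$ by $01$. A periodic configuration eventually loses all words $11$ under this rule if and only if $\rho(x)\le1/2$. Capcarr\`ere, Sipper and Tomassini \cite{CST} noted that the global majority can therefore be read from local patterns. Fuk\'s \cite{F1} showed that running the traffic rule and then the majority rule turns every configuration on a ring into the uniform configuration of its majority symbol. This was extended to rational thresholds in \cite{CYWS}. No single binary CA solves the majority problem, on rings \cite{LB} or on tori of any dimension \cite{BFMM}.

It has remained open whether two rules suffice for $d\ge2$. Fuk\'s \cite{F2} suggested that no two-dimensional rule has a transition like that of the traffic rule, and proposed a pair of probabilistic rules instead. Fat\`es, Marcovici and Taati \cite{FMT} proved that the direct planar analogue of the traffic rule, a CA solving the particle spacing problem, does not exist. The positive results known to us change the problem. They use randomness \cite{F2,FMT}, additional memory with a prescribed initial content \cite{HOT}, or Bernoulli initial data on the infinite lattice \cite{BFMM}.

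We solve the problem as posed. Fix $d\ge1$ and a rational $\theta\in(0,1)$, and set $\kappa:=d(d+1)/2$.

\begin{theorem}[Exact threshold]\label{t1}
There are a conservative CA $F$, a subshift of finite type $Y$ consisting of fixed points of $F$, and a constant $C$ such that for every $N$-periodic $x\in X$:

(a) if $\rho(x)\le\theta$, then $F^tx\in Y$ for all $t\ge CN^{\kappa+3}$;

(b) if $\rho(x)>\theta$, then $F^tx\notin Y$ for all $t\ge0$.
\end{theorem}

\begin{theorem}[Classification by two rules]\label{t2}
There is a second CA $G:X\to X$ such that for every $N$-periodic $x$, all $t\ge CN^{\kappa+3}$ and all $t'\ge N$, the configuration $G^{t'}F^tx$ is identically $1$ if $\rho(x)>\theta$ and identically $0$ otherwise.
\end{theorem}

\begin{theorem}[Ergodic initial data]\label{t3}
Let $\mu$ be a shift ergodic measure on $X$. If $\rho(\mu)<\theta$, then $F^tx$ converges coordinatewise to a point of $Y$ for $\mu$-a.e.\ $x$. If $\rho(\mu)>\theta$, then the probability that $F^tx$ has a forbidden pattern at the origin is bounded away from $0$.
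\end{theorem}

The rules depend only on $d$ and $\theta$. Their ranges are very large, and we have not tried to optimize them or the exponent. Rationality is necessary in Theorem~\ref{t1}. Indeed, the points of $Y$ depending only on the first coordinate form a one-dimensional subshift of finite type. The supremum of the densities of its periodic points is rational, and by (a) and (b) it equals $\theta$.

The construction faces two obstacles. Any pattern that we might use as working memory can already occur in the input, and a CA cannot break the symmetries of a configuration. Our rule arranges particles into segments, called depots, which carry a bounded memory (Section~\ref{s2}). The depots pass on their excess of particles by a procedure that works for any initial content of the memory (Section~\ref{s3}). The main step is to show that a region where no depot can be built is almost constant, unless the whole configuration has a bounded period (Section~\ref{s4}). The theorems are deduced in Section~\ref{s5}.

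\section{Construction of the map $F$}\label{s2}

Several classical devices enter the construction: words that cannot overlap their own shifts \cite{Gi}, greedy selection as in Krieger's marker lemma \cite{Kr}, the relative neighbourhood graph \cite{To}, and the rotor-router \cite{PDDK}. We prove everything that we need about them.

Write $\theta=a/b$ with integers $0<a<b$. Let $|\cdot|$ be the maximum norm and $B(u,r):=\{w\in\Z^d:|w-u|\le r\}$. Put $\Delta:=3^d$ and $\ep:=1/(2^{d+2}b)$, and fix $m$ with $2^m\ge\Delta(2b+1)^\Delta$. For an even integer $k$ set
$$ n:=k^2+1,\qquad K:=k+m,\qquad s:=\lfloor k^2/(2d)\rfloor,\qquad R:=12dn .$$
We fix $k$ so large that
\begin{equation}\label{const}
k>2m,\quad K\ge2\Delta,\quad s\ge2K,\quad n\ge2b(2K+\Delta),\quad
\frac{2dK}{n}\Big(\frac n{2s+1}\Big)^d\le\ep .
\end{equation}

List the vectors $e_i$ and $e_i+e_j$ ($i<j$) as $v_1,\dots,v_\kappa$ and call them {\em directions}. The {\em segment} $S(u,v)$ with {\em anchor} $u$ and direction $v$ consists of the $n$ sites $u+iv$, $0\le i\le k^2$. We refer to $u+iv$ as its position $i$. A segment is {\em marked} if
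\begin{itemize}
\item positions $0,1,\dots,k-1$ hold ones, and positions $k,2k,\dots,k^2$ hold zeros;
\item each of the {\em memory pairs} of positions $(k+2j-1,k+2j)$, $1\le j\le m$, holds $01$ or $10$.
\end{itemize}
These $2K$ positions are {\em reserved}, and they hold $K$ ones and $K$ zeros. The other $n-2K\ge2K$ positions form the {\em store}.

\begin{lemma}\label{l21}
Distinct marked segments with the same direction are disjoint.
\end{lemma}

\begin{proof}
Otherwise one of them starts at a position $t\in[1,k^2]$ of the other. Its first $k$ ones then cover the position $k\lceil t/k\rceil$ of the other, which holds a zero.
\end{proof}

For $i=1,\dots,\kappa$ in turn, declare a marked segment of direction $v_i$ to be a {\em depot} if it meets no depot of an earlier direction. This is a local condition. Depots are pairwise disjoint, and every marked segment meets a depot. We identify a depot with its anchor.

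A site is {\em remote} if no depot has its anchor within distance $R$ of it. All other sites are divided into {\em districts} $T(c)$, one for each depot $c$. The sites of a depot belong to its own district. Any other non-remote site $w$ is assigned to the lexicographically first depot anchored in $B(w,R)$. Thus $T(c)\subset B(c,R)$ and $|T(c)|\ge n$. The sites of $T(c)$ other than the reserved positions of $c$ are called {\em spare}, and so are the symbols on them.

Fix a Euclidean norm $\|\cdot\|$ such that $\|w\|=\|w'\|$ implies $w'=\pm w$ for integer vectors. Any positive definite quadratic form with rationally independent coefficients gives such a norm. Let $D:=\max\{\|w\|:|w|\le2R+1\}$. Two distinct depots are {\em close} if $\|c-c'\|\le D$. They are {\em linked} if they are close and no depot $c''$ has both $\|c-c''\|$ and $\|c'-c''\|$ smaller than $\|c-c'\|$. A {\em cluster} is a connected component of the graph of links.

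\begin{lemma}\label{l22}
Every depot has at most $\Delta$ links. Adjacent non-remote sites lie in districts of the same cluster.
\end{lemma}

\begin{proof}
Let $c'$ and $c''$ be linked to $c$. If $\|c-c''\|<\|c-c'\|$, then $\|c'-c''\|\ge\|c-c'\|$, so the angle between the links is at least $\pi/3$. If the lengths are equal, the links point in opposite directions. The unit vectors along the links are therefore at mutual distance at least $1$, and comparison of volumes shows that there are at most $3^d$ of them.

Adjacent non-remote sites belong to equal or close depots. If two close depots are not linked, a third one is strictly nearer to both, and hence close to both. Induction on the distance, which takes finitely many values, gives a path of links.
\end{proof}

Number the links of each depot by $1,2,\dots$ in lexicographic order. Through a fixed surjection, the $m$ memory pairs of a depot encode a {\em pointer} in $\{1,\dots,\Delta\}$ and $\Delta$ integers in $[-b,b]$. Let $c'$ be the other end of the $j$th link of $c$, and let $c$ precede $c'$ lexicographically. We define the {\em balance} $\beta(c,c')$ to be the $j$th integer of $c$, and put $\beta(c',c):=-\beta(c,c')$. The {\em charge} of a depot is
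\begin{equation}\label{charge}
q(c):=\sum_{w\in T(c)}(bx_w-a)-\sum_{c'\text{ linked to }c}\beta(c,c') .
\end{equation}
A depot is called positive or negative according to the sign of its charge.

\begin{lemma}\label{l23}
If $c$ has fewer than $K$ spare zeros, then $q(c)\ge|T(c)|/2$. If it has fewer than $K$ spare ones, then $q(c)\le-|T(c)|/2$.
\end{lemma}

\begin{proof}
In the first case $T(c)$ has fewer than $2K$ zeros. A one contributes at least $1$ to \eqref{charge}, and a zero at least $1-b$. Hence $q(c)\ge|T(c)|-2bK-b\Delta\ge|T(c)|/2$ by \eqref{const}. The second case is symmetric.
\end{proof}

We now define four kinds of {\em operations}. Each acts simultaneously wherever its conditions hold. Whenever symbols are permuted, the permutation is chosen by a fixed rule depending only on the symbols and their relative positions. We say that a pattern on a box has {\em period} $p$ if it takes equal values at $w$ and $w+p$ whenever both lie in the box.

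\medskip\noindent{\bf Stocking.} A depot is {\em stocked} if, for each of the two symbols, its store holds at least $K$ copies or holds all the spare copies. Every depot that is not stocked permutes its spare symbols so that this condition holds.

\medskip\noindent{\bf Seeding.} There is one such operation for each direction $v$ and each pattern $P$ on $B(0,R)$ having none of the periods $v,2v,\dots,k^2v$. It acts at every $u$ such that $P$ occurs on $B(u,R)$, and $S(u,v)$ meets no depot and holds at least $K$ copies of each symbol. It permutes the symbols of $S(u,v)$ so that this segment becomes marked.

\medskip\noindent{\bf Copying.} There is one such operation for each direction $v$ and each $w\in B(0,3R)$. It acts at every depot $S(u,v)$ such that $S(u+w,v)$ meets no depot, and the union of $S(u+w,v)$ with the store of $S(u,v)$ holds at least $K$ copies of each symbol. It permutes the symbols of this union so that $S(u+w,v)$ becomes marked.

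\medskip\noindent{\bf Exchange.} Every positive depot {\em fires}. This means that it advances its pointer cyclically by one and, if the new value is the number of one of its links, {\em sends a unit} along that link. The balance $\beta(c,c')$ goes up by one if $c$ sends a unit to $c'$, and down by one if $c'$ sends a unit to $c$.

If the result is $\beta(c,c')=b+1$, then the link is {\em reset}: $\beta(c,c')$ becomes $1$, and $c$ {\em owes} a particle to $c'$. Call $c'$ {\em crowded} if it has fewer than $\Delta$ spare zeros. If $c'$ is not crowded, the first spare particle of $c$ moves to the $j$th empty spare site of $c'$, where $j$ is the number of the link at $c'$ and sites are ordered lexicographically. If $c'$ is crowded, nothing moves, and we speak of a {\em default} of $c$ to $c'$. Charges, crowding and the choice of sites refer to the configuration before the exchange. A depot whose pointer or integers have changed rewrites its memory pairs accordingly.

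\medskip
One {\em step} of $F$ consists of stocking, then all seeding and copying operations in a fixed order, and then the exchange. Depots and districts are read afresh from the current configuration before each operation.

\begin{lemma}\label{l24}
Every operation is a CA which preserves the density of each shift invariant measure and leaves each depot marked. If seeding or copying acts at some place, a new depot appears within a bounded distance of that place.
\end{lemma}

\begin{proof}
We check that each operation permutes symbols inside pairwise disjoint sets of bounded diameter. For stocking these sets are the districts. For seeding, overlapping segments would give occurrences of $P$ at $u$ and $u+jv$ with $1\le j\le k^2$, and then $P$ would have period $jv$. For copying, the stores are disjoint, the target segments avoid all depots, and the targets are translates of disjoint segments by one vector. In the exchange, a depot that owes a particle has just fired along the link concerned. So it owes only one, and it has a spare particle by Lemma~\ref{l23}. Different links use different empty sites, and rewriting memory only swaps symbols inside pairs.

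All these choices are local and commute with shifts, so densities are preserved. The reserved positions of a depot change only by swaps inside memory pairs. Finally, seeding and copying produce a marked segment which avoids all the old depots, and this segment must meet a depot of the new configuration.
\end{proof}

\section{Dynamics of depots and charges}\label{s3}

An operation can create a marked segment by accident, and the new segment can displace existing depots. We first show that such changes come to an end.

\begin{lemma}\label{l31}
Along any trajectory, each segment gains or loses the status of a depot finitely many times. Along an $N$-periodic trajectory, at most $(N+1)^\kappa$ operations change the set of depots.
\end{lemma}

\begin{proof}
A depot stays marked, so it can lose its status only if a new depot of an earlier direction meets it. Each segment meets finitely many others, and the first claim follows by induction on the direction.

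In the periodic case let $\nu_i\in[0,N]$ be the number of depots of direction $v_i$ in a period. Suppose that an operation changes the depots, and let $v_i$ be the first direction affected. No depot of direction $v_i$ is lost, so $\nu_i$ increases. Thus $(\nu_1,\dots,\nu_\kappa)$ increases lexicographically.
\end{proof}

Call a step {\em calm} if none of its operations changes the set of depots. In a calm step seeding and copying do not act, and stocking preserves charges. By \eqref{charge}, a unit sent from $c$ to $c'$ transfers charge $1$ from $c$ to $c'$. A reset in which a particle moves changes no charge. A default of $c$ to $c'$ transfers charge $b$ from $c'$ to $c$.

\begin{lemma}\label{l32}
In a calm step, a depot with nonnegative charge keeps a nonnegative charge, and a crowded depot fires. The charge of a depot that does not fire increases by the number of units it receives.
\end{lemma}

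\begin{proof}
By Lemma~\ref{l23} and \eqref{const}, a crowded depot has charge at least $n/2\ge5b\Delta$. It fires, and it loses at most $1+b\Delta$. A depot that is not crowded loses at most $1$, and only if it fires. Both ends of a link on which a default occurs fire in that step, which gives the last claim.
\end{proof}

This lemma is local. For a given depot it needs only that no depots change within a certain fixed distance.

\begin{lemma}\label{l33}
During consecutive calm steps there is at most one default of $c$ to $c'$, for each ordered pair of linked depots.
\end{lemma}

\begin{proof}
Consider a stretch of calm steps in all of which $c'$ fires. In any $\ell$ consecutive steps of it, $c'$ sends at least $\lfloor\ell/\Delta\rfloor$ units to $c$ and receives at most $\lceil\ell/\Delta\rceil$ from $c$. After any reset $\beta(c,c')=\pm1$, and reaching $b+1$ from there requires a net increase of at least $b\ge2$. Hence $c$ owes a particle to $c'$ at most once during the stretch.

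It remains to show that $c'$ is never crowded after a step in which it did not fire, since all defaults to $c'$ then occur in one stretch. Given a later time, take the last such step before it. At the start of that step $q(c')\le0$, so the first sum in \eqref{charge} is at most $b\Delta$. The depot receives at most $\Delta$ particles in that step, and at most $\Delta$ in the stretch that follows. Its charge is therefore at most $4b\Delta<n/2$, and it is not crowded.
\end{proof}

A cluster is {\em mixed} if it contains both a positive and a negative depot. The next lemma bounds the life-time of a mixed cluster by counting units across a cut, a standard argument for rotor-routers.

\begin{lemma}\label{l34}
There is a constant $C_1$ with the following property. If $x$ is $N$-periodic, its first $L$ steps are calm, and $F^Lx$ has a mixed cluster, then $L\le C_1N^3$.
\end{lemma}

\begin{proof}
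Let $f(c)$ be the number of times that $c$ fires in these steps. This function is invariant under the period group $\Lambda$, and we count depots and links modulo $\Lambda$. Along each of its links, $c$ sends between $f(c)/\Delta-1$ and $f(c)/\Delta+1$ units.

Fix $\tau$ and put $A:=\{c:f(c)>\tau\}$. The total charge of $A$ is always at most $b(1+\Delta)N$ in absolute value, and it changes only through links leaving $A$. By Lemma~\ref{l33},
$$ \sum_{\substack{c\in A,\ c'\notin A\\ \text{linked}}}\Big(\frac{f(c)-f(c')}{\Delta}-2-b\Big)\le2b(1+\Delta)N .$$
There are at most $\Delta N$ terms, and every difference $f(c)-f(c')$ in the sum is positive. As $\tau$ is arbitrary, $|f(c)-f(c')|\le C_1N$ on every link, with $C_1$ depending only on $b$ and $\Delta$.

By Lemma~\ref{l32}, a depot that is negative at time $L$ has never fired. Every depot of the mixed cluster is joined to a $\Lambda$-translate of such a depot by at most $N$ links. So $f\le C_1N^2$ on the cluster. By the same lemma, a cluster without positive depots cannot acquire one. Hence some depot of our cluster fired in each of the $L$ steps, and $L\le N\cdot C_1N^2$.
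\end{proof}

\section{Structure of saturated configurations}\label{s4}

Call a configuration {\em saturated} if it is left unchanged by stocking and by every seeding and copying operation. Call it {\em settled} if in addition it has no mixed cluster.

A site $u$ has {\em colour} $\sigma\in\{0,1\}$ if at most a fraction $\ep$ of the symbols in $B(u,s)$ differ from $\sigma$. If it has neither colour, it is {\em colourless}. A site $u$ is {\em clear} if no marked segment meets $B(u,dn)$. Remote sites are clear, because every marked segment meets a depot and $R\ge(d+2)n$.

\begin{lemma}\label{l41}
Let $u$ be a clear colourless site of a saturated configuration $y$. Then the pattern of $y$ on $B(u,R/2)$ has $d$ linearly independent periods $p_i$ with $|p_i|<n$.
\end{lemma}

\begin{proof}
Let $H$ be the linear span of those directions $v$ for which this pattern has a period $jv$ with $1\le j\le k^2$. Suppose that $H\ne\mathbb R^d$. Choose $e_i\notin H$ and put $w_i:=e_i$. For $j\ne i$ choose $w_j\in\{e_j,e_j+e_i\}$ outside $H$. The parallelepiped
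$$ \Pi:=\Big\{u+\sum_jt_jw_j:\ t_j\in\Z,\ |t_j|\le k^2/2\Big\} $$
has $n^d$ sites and satisfies $B(u,s)\subset\Pi\subset B(u,dn)$.

Each line of $\Pi$ parallel to $w_j$ is a segment $S(u',w_j)$, and it meets no depot because $u$ is clear. Since $B(u',R)\supset B(u,R/2)$, the pattern on $B(u',R)$ has none of the periods $w_j,\dots,k^2w_j$. Seeding does not act, so the line holds fewer than $K$ copies of one of the symbols.

Let $\alpha\le1/2$ be the fraction of the rarer symbol in $\Pi$. Take two independent uniform points of $\Pi$, and pass from the first to the second by replacing the coordinates $t_j$ one at a time. Each replacement compares two independent uniform points of a line, so it changes the symbol with probability at most $2K/n$. Therefore
$$ \alpha\le2\alpha(1-\alpha)\le2dK/n .$$
By \eqref{const}, the rarer symbol fills at most a fraction $\ep$ of $B(u,s)$. So $u$ has a colour, a contradiction.
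\end{proof}

Fix an integer $M\ge1$ such that $M\Z^d$ lies in every lattice generated by $d$ linearly independent integer vectors of maximum norm less than $n$. There are finitely many such lattices.

\begin{lemma}\label{l42}
A saturated configuration $y$ with a colourless remote site is invariant under $M\Z^d$ and has no depots.
\end{lemma}

\begin{proof}
Let $u$ be such a site and put $r:=(d+1)n$. Let $U$ be the set of sites $u'$ for which $y$ shows the same pattern on $B(u',r)$ as on $B(u,r)$. All sites of $U$ are clear and colourless.

We claim that every site is within distance $dn$ of $U$. Suppose that $|w-u'|\le dn$ with $u'\in U$, and let $w'$ be adjacent to $w$. Lemma~\ref{l41} gives periods $p'_1,\dots,p'_d$ of the pattern on $B(u',R/2)$. By rounding coefficients we find an integer combination $z$ of them with $|u'+z-w'|\le dn$. In particular $|z|\le2dn+1$. Rounding the coefficients of the points on the straight line from $0$ to $z$ gives a path from $0$ to $z$ with steps $\pm p'_i$ inside $B(0,3dn+1)$. Since $3dn+1+r\le R/2$, the pattern of radius $r$ is the same all along the translate of this path by $u'$. Thus $u'+z\in U$, and the claim follows by connectedness of $\Z^d$.

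The sites of $U$ are clear, so the claim shows that there are no marked segments. Let $p_1,\dots,p_d$ be the periods given by Lemma~\ref{l41} at $u$. For any $w$, both $w$ and $w+p_i$ lie in some $B(u',r)$ with $u'\in U$, and the pattern there has period $p_i$. Hence $y_{w+p_i}=y_w$.
\end{proof}

\begin{lemma}\label{l43}
Suppose that a settled configuration has remote sites, none of them colourless. Then they all have the same colour $\sigma$. If $\sigma=1$, every cluster contains a positive depot, and $q(c)\ge|T(c)|/2$ for every depot $c$ within distance $2R$ of a remote site. If $\sigma=0$, the same holds with $-q$ in place of $q$.
\end{lemma}

\begin{proof}
Let $c$ be a depot of direction $v$, and let $u$ be a remote site of colour $\sigma$ with $|c-u|\le2R$. The box $B(u,s)$ splits into at most $2(2s+1)^{d-1}$ lines of direction $v$. One of these lines holds at least $(1-\ep)(2s+1)/2\ge K$ copies of $\sigma$. It lies in a segment $S(u',v)$ with $u'\in B(u,s)$. This segment meets no depot, since $u$ is remote, and $|u'-c|\le3R$.

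Copying does not act, so the store of $c$ holds fewer than $K$ copies of $1-\sigma$. Since $c$ is stocked, it has fewer than $K$ spare copies altogether. Lemma~\ref{l23} gives
\begin{equation}\label{sign}
(2\sigma-1)\,q(c)\ge|T(c)|/2 .
\end{equation}

By Lemma~\ref{l22}, every cluster has a district adjacent to a remote site. By \eqref{sign} it contains a depot of nonzero charge. Label all districts of the cluster by $1$ if it contains a positive depot, and by $0$ if it contains a negative one. This is unambiguous, because no cluster is mixed. Label each remote site by its colour.

Adjacent sites receive the same label. For two non-remote sites this is Lemma~\ref{l22}. For a remote and a non-remote site it is \eqref{sign}. For two remote sites it holds because their boxes of radius $s$ overlap in a fraction greater than $2\ep$. So the label is constant on $\Z^d$.
\end{proof}

We can now define the target set. Let $Y$ consist of all $y\in X$ such that
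\begin{enumerate}
\item[(Y1)] $y$ is saturated and has no positive depot;
\item[(Y2)] for every remote site $u$ which is not of colour $0$, the fraction of ones in the cube $u+[0,M)^d$ is at most $\theta$.
\end{enumerate}
These conditions are local, so $Y$ is a subshift of finite type. By (Y1), its points are settled and are fixed by every operation.

\begin{lemma}\label{l44}
Let $\mu$ be a shift ergodic measure concentrated on settled configurations.

(a) $\mu(Y)=1$ if and only if $\rho(\mu)\le\theta$.

(b) If almost surely some cluster has no negative depot, then $\rho(\mu)\ge\theta$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of remote sites. Put $q(0):=0$ when the origin is not the anchor of a depot. Sum \eqref{charge} over the depots in a large box. The balances cancel apart from boundary terms, and shift invariance gives
\begin{equation}\label{mean}
b\rho(\mu)-a=\mathbb E\,q(0)+\mathbb E\,[(by_0-a)\mathbf 1_{0\in Z}] .
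\end{equation}
By ergodicity, one of the following three cases holds almost surely.

{\em There is a colourless remote site.} By Lemma~\ref{l42}, $\mu$ lives on one periodic orbit, there are no depots, and every cube of side $M$ has density $\rho(\mu)$. This gives (a), and (b) is vacuous.

{\em There are no remote sites.} By Lemma~\ref{l22} there is a single cluster. If it has a positive depot, then it has no negative one, so $y\notin Y$ and $\rho(\mu)>\theta$ by \eqref{mean}. Otherwise $y\in Y$ and $\rho(\mu)\le\theta$. Part (b) also follows from \eqref{mean}.

{\em There are remote sites, all of one colour $\sigma$.} Suppose first that $\sigma=1$. Let $W$ be the union of $Z$ and the districts of all depots within distance $2R$ of $Z$. If the cube $[0,s]^d$ contains a site $u\in Z$, then it lies in $B(u,s)\subset W$ and holds at most $\ep(2s+1)^d$ zeros. Averaging over this cube gives
$$ \mu(0\in Z,\ y_0=0)\le2^d\ep\,\mu(0\in W) .$$
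No depot is negative, and Lemma~\ref{l43} gives $\mathbb E\,q(0)\ge\frac12\mu(0\in W\setminus Z)$. Hence, by \eqref{mean},
$$ b\rho(\mu)-a\ge\tfrac12\mu(0\in W\setminus Z)+\mu(0\in Z)-2^db\ep\,\mu(0\in W)\ge\tfrac14\mu(0\in W)>0 .$$
Moreover $\mu(Y)=0$. Indeed, if there are depots, some are positive and (Y1) fails. If there are none, then all sites are remote of colour $1$, and (Y2) would give $\rho(\mu)\le\theta$.

If $\sigma=0$, the symmetric computation gives $\rho(\mu)<\theta$. Every cluster then contains a negative depot and no positive one. So $y\in Y$, and (b) is vacuous.
\end{proof}

\section{Convergence: periodic and ergodic initial configurations}\label{s5}

\noindent{\bf Proof} of Theorem~\ref{t1}. The uniform measure on the shifts of a periodic configuration is ergodic and has the same density. So $F$ is conservative by Lemma~\ref{l24}. By Lemma~\ref{l44}(a), a settled periodic configuration lies in $Y$ exactly when its density is at most $\theta$. All points of $Y$ are settled, and (b) follows.

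Let $x$ be $N$-periodic with $\rho(x)\le\theta$, and put $L:=\lfloor C_1N^3\rfloor+1$. By Lemma~\ref{l31}, at most $(N+1)^\kappa$ steps are not calm. For a suitable constant $C$, the first $CN^{\kappa+3}$ steps therefore include $L+1$ consecutive calm ones. Let $y$ be the configuration just after stocking in the last of these.

The depots have not changed, so they are all stocked in $y$. No seeding or copying acts on $y$, since the step is calm. By Lemma~\ref{l34}, $y$ has no mixed cluster. Thus $y$ is settled and $\rho(y)\le\theta$, so $y\in Y$. No later operation changes it. \qed

\bigskip\noindent{\bf Proof} of Theorem~\ref{t2}. Describe $Y$ by a list of forbidden patterns on a box $B(0,r_0)$. By Theorem~\ref{t1}, the zero configuration lies in $Y$ and the configuration of ones does not. In particular the pattern consisting of ones is forbidden. Put $(Gx)_u:=1$ if $x$ has a forbidden pattern centred in $B(u,r_0+1)$, and $(Gx)_u:=0$ otherwise.

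If $\rho(x)\le\theta$, then $F^tx\in Y$. One step of $G$ produces the zero configuration, which $G$ fixes.

If $\rho(x)>\theta$, then $F^tx$ has a forbidden pattern centred at some $u$, and $GF^tx$ equals $1$ on $B(u,r_0+1)$. A box of ones of radius $r\ge r_0$ grows under $G$ to a box of ones of radius $r+1$. The same happens around every point of $u+\Lambda$. Every site is within distance $N$ of this set, because $N\Z^d\subset\Lambda$. \qed

\bigskip\noindent{\bf Proof} of Theorem~\ref{t3}. By Lemma~\ref{l44}(a) and ergodic decomposition, every invariant measure on $Y$ has density at most $\theta$. If $\rho(\mu)>\theta$, the probability of a forbidden pattern at the origin is thus a positive continuous function on the compact set of invariant measures of density $\rho(\mu)$. This set contains the laws of all $F^tx$, which proves the second claim.

Let $\rho(\mu)<\theta$. By Lemma~\ref{l31}, the depots in each bounded region are eventually constant, which defines limiting depots and clusters. Let $y^t$ be the configuration just after stocking in step $t$. By Lemma~\ref{l24}, in each bounded region seeding and copying eventually cease, and $y^t$ eventually satisfies the conditions of saturation there.

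If a limiting depot fires infinitely often, so does every depot linked to it. Otherwise the latter would receive infinitely many units after its last firing and become positive, by Lemma~\ref{l32}. So there are two kinds of limiting clusters. In an {\em active} one all depots fire infinitely often, and each is eventually nonnegative. In any other, each depot is eventually nonpositive. By ergodicity, the probability that an active cluster exists is $0$ or $1$.

Suppose that it is $1$. Record the limiting depots, and which of them are active, in a finite-valued stationary field $\omega$. Let $(\omega,y)$ be distributed according to a weak limit point of the laws of $(\omega,y^t)$. The properties just listed are local, so they pass to the limit. Almost surely $y$ is saturated, its depots are those recorded in $\omega$, the active ones are nonnegative, and the others are nonpositive. Thus $y$ is settled and has a cluster with no negative depot. By Lemma~\ref{l44}(b), almost every ergodic component of the law of $y$ has density at least $\theta$. But this law has density $\rho(\mu)<\theta$, a contradiction.

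So almost surely every limiting depot fires finitely often. In each bounded region all operations then cease, and $F^tx$ converges to a saturated configuration without positive depots. The limit is a factor of $x$, so its law is ergodic. It has density $\rho(\mu)$ by bounded convergence. By Lemma~\ref{l44}(a), it lies in $Y$ almost surely. \qed

\end{document}
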